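\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[textwidth=16cm,textheight=22cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\I}{\mathbb I}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\Pol}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Ch}{\mathsf C}
\newcommand{\Lax}{\mathscr L}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{pro}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{The multi-graded 2D Toda hierarchy: solvability of the Riemann--Hilbert problem and a Szeg\H{o} theorem for generalized matrix orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

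\begin{abstract}
The generalized matrix orthogonal polynomials of the multi-graded Hankel reduction of the multicomponent 2D Toda hierarchy are characterized by a Riemann--Hilbert problem, whatever the rank, support or regularity of the weights. For positive initial data in the Szeg\H{o} class we prove that this problem is solvable in all large degrees, uniformly on compact sets of complex times. We obtain the strong asymptotics of the polynomials and their Cauchy transforms, the limit of the Lax operator, and the asymptotic time dependence of the tau function. These results follow from a Szeg\H{o} theorem for multiple orthogonal polynomials of mixed type whose components may have different degrees, variables and intervals. Each component is governed by the Schur complement of the weight with respect to those components that oscillate faster at the given point.
\end{abstract}

\section{Introduction}

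The Gaussian factorization of a moment matrix produces both a family of orthogonal polynomials and a solution of a Toda hierarchy. Adler and van Moerbeke \cite{AvM} used this fact to define generalized orthogonal polynomials. \'Alvarez-Fern\'andez, Fidalgo and Ma\~nas \cite{AFM} carried it over to the multicomponent hierarchy through the multi-graded Hankel reduction. They identified the resulting matrix polynomials with multiple orthogonal polynomials of mixed type, and hence with entries of the solution of the Riemann--Hilbert problem of Daems and Kuijlaars \cite{DK}. Their result needs regular weights of rank one on a half line. It takes normality, that is, the solvability of the problem, as a hypothesis, and it does not describe how the solution behaves.

The algebraic side of the theory was developed further in \cite{AFM2,AM}. Mixed type orthogonality for a weight matrix of any rank appears in \cite{SVI,Del}, and \cite{Man} gives a recent explicit example. Asymptotic results fall into two groups. The first deals with special weights of rank one, such as Nikishin \cite{FLLS} and Angelesco \cite{ADY} systems. The second deals with positive definite weights. There Szeg\H{o}'s theorem is due to Delsarte, Genin and Kamp \cite{DGK} and to Aptekarev and Nikishin \cite{AN}, see also \cite{Koz}, and the Riemann--Hilbert problem has been analyzed for analytic weights in \cite{DKR,DR,Lah,Alv}. In this second group all components have the same degree in the same variable. The multi-graded reduction is not of this kind, because in terms of the spectral variable its components have degrees $k/n_1,\dots,k/n_N$, which drift apart.

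Our main result, Theorem \ref{main}, is a Szeg\H{o} theorem that allows different degrees, different variables and arbitrarily overlapping intervals. It needs no smoothness of the weight and admits any singular part on those intervals. The answer is not the Szeg\H{o} function of the weight. At each point one orders the components by their local frequency and performs the Gaussian factorization of the weight in that order. The pivots are then the effective weights. To our knowledge this is new even for two components on one interval with degrees $k$ and $2k$. The theorem also proves normality in large degree under complex Toda flows, which destroy positivity. All the flows are covered when the $n_a$ are distinct. The Riemann--Hilbert characterization below holds for every multi-graded Hankel matrix. The asymptotic results concern positive initial data of full rank, and they do not apply to weights of rank one with overlapping supports.

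Some ingredients come from elsewhere. Schur complements of a spectral density are familiar in the prediction of one stationary series given another \cite{Gew}. Our proof follows the scheme of stability plus approximation used for projection methods \cite{GF}, and singular parts are removed by the classical device of peak functions. Our formula for the tau function is a relative strong Szeg\H{o} theorem. For scalar theorems of that type see \cite{Hir,BD,DuK}.

The paper is organized as follows. The rest of this introduction fixes the notation. In \S2 we set up the Riemann--Hilbert problem for arbitrary weights. The Szeg\H{o} theorem is proved in \S3, and in \S4 it is applied to the multi-graded reduction.

\subsection{Gaussian factorization and the multi-graded reduction}

We write $^\dagger$ for Hermitian conjugation and $^*$ for complex conjugation. Let $g=(g_{ij})_{i,j\ge0}$ have blocks in $\C^{N\times N}$, and put $\tau_k:=\det(g_{ij})_{0\le i,j<k}$. If $\tau_k\ne0$ there is a unique monic matrix polynomial $p_k(z)=\sum_{j\le k}p_{kj}z^j$ with
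\[
\sum_jp_{kj}g_{jl}=0,\qquad l=0,\dots,k-1,
\]
and we set $h_k:=\sum_jp_{kj}g_{jk}$. When no $\tau_k$ vanishes, $g=S^{-1}\bar S$ with $S=(p_{kj})$ and $\bar S$ block upper triangular.

Let $\Lambda$ be the block shift, $t_a(x)=\sum_jt_{ja}x^j$ and $\bar t_a(x)=\sum_j\bar t_{ja}x^j$. The multicomponent 2D Toda hierarchy describes the factorization of
\[
g(t):=\Big(\sum_aE_{aa}\ee^{t_a(\Lambda)}\Big)\,g\,\Big(\sum_bE_{bb}\ee^{-\bar t_b(\Lambda^{\top})}\Big),
\]
see \cite{AFM}. Given vectors $\bar n,\bar m$ of positive integers, $g$ is $(\bar n,\bar m)$ multi-graded Hankel if
\begin{equation}\label{mh}
(g_{i+n_a,j})_{ab}=(g_{i,j+m_b})_{ab}.
\end{equation}
The flows preserve this condition. The matrices studied in \cite{AFM} are those given by weights,
\begin{equation}\label{rho}
(g_{ij})_{ab}=\int_\R x^i\rho_{j,ab}(x)\,\dd x,\qquad \rho_{j+m_b,ab}(x)=x^{n_a}\rho_{j,ab}(x).
\end{equation}

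\section{Riemann--Hilbert problems for weights of arbitrary rank}

This section adapts the standard argument of \cite{DK,Del} to measures. We use indices $J=(a,\alpha)$ with $0\le\alpha<n_a$, and $K=(b,\beta)$ with $0\le\beta<m_b$. Every sequence is the moment sequence of a complex measure with finite absolute moments \cite{Boas}. Hence for every solution of \eqref{mh} there is an $|\bar n|\times|\bar m|$ matrix $\mu$ of such measures on $\R$ with
\begin{equation}\label{mu}
(g_{qn_a+\alpha,\,lm_b+\beta})_{ab}=\int y^{q+l}\,\dd\mu_{JK}(y).
\end{equation}
In the case \eqref{rho} we take for $\mu_{JK}$ the image of $x^\alpha\rho_{\beta,ab}(x)\dd x$ under $x\mapsto x^{n_a}$. This map need not be injective, so the supports are arbitrary.

Fix $k\ge1$. Let $\nu_J$ be the number of $j\in\{0,\dots,k-1\}$ with $j\equiv\alpha \pmod{n_a}$, and let $\nu'_K$ be the number with $j\equiv\beta\pmod{m_b}$. We look for a square matrix $Y=(Y',Y'')$, where $Y'$ has $|\bar n|$ columns and $Y''$ has $|\bar m|$, such that:
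\begin{enumerate}
\item[(R1)] $Y$ is analytic in $\C\setminus\R$, and $\|Y(z)\|\le C(1+|z|)^M/|\operatorname{Im}z|$ for some $C,M$.
\item[(R2)] The distributional boundary values satisfy $Y'_+=Y'_-$, so that $Y'$ is entire, and $Y''_+-Y''_-=Y'\dd\mu$.
\item[(R3)] $Y(z)\diag(z^{-\nu},z^{\nu'})\to\I$ as $z\to\infty$ along the imaginary axis.
\end{enumerate}

\begin{pro}\label{rh}
This problem has a solution if and only if $\tau_k\neq0$. The solution is then unique. If $\alpha_a$ is the remainder of $k$ modulo $n_a$, then
\begin{equation}\label{pY}
p_{k,ab}(z)=\sum_{\alpha=0}^{n_b-1}z^\alpha\,Y'_{(a,\alpha_a),(b,\alpha)}(z^{n_b}).
\end{equation}
\end{pro}

\begin{proof}
For a row $\Pi=(\Pi_J)$ of polynomials put
\[
\mathcal C[\Pi](z):=\frac1{2\pi\ii}\int\frac{\Pi(y)\dd\mu(y)}{y-z},\qquad M_{K,l}(\Pi):=\int y^l(\Pi\,\dd\mu)_K.
\]
The row $(\Pi,\mathcal C[\Pi])$ satisfies (R1) and (R2). Along the imaginary axis, $\mathcal C[\Pi]_K$ has the asymptotic expansion $-(2\pi\ii)^{-1}\sum_lM_{K,l}z^{-l-1}$. The substitution $f_a(x)=\sum_\alpha x^\alpha\Pi_{(a,\alpha)}(x^{n_a})$ identifies the rows $f$ of degree less than $k$ with the space $\Pol_\nu=\{\Pi:\deg\Pi_J<\nu_J\}$. By \eqref{mu}, the map
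\begin{equation}\label{momentmap}
\Pol_\nu\ni\Pi\longmapsto\big(M_{K,l}(\Pi)\big)_{K,\;l<\nu'_K}
\end{equation}
then has the matrix $(g_{ij})_{0\le i,j<k}$.

Let $\tau_k\ne0$. As row $J$ of $Y$ take $(\Pi,\mathcal C[\Pi])$, where $\Pi\in y^{\nu_J}e_J+\Pol_\nu$ makes all the moments in \eqref{momentmap} vanish. For row $K$ use the $\Pi\in\Pol_\nu$ for which they all vanish except $M_{K,\nu'_K-1}=-2\pi\ii$. If $\nu'_K=0$, use the row $(0,e_K)$ instead. This gives (R3). For $J=(a,\alpha_a)$ we have $\nu_Jn_a+\alpha_a=k$, and \eqref{pY} follows.

Conversely, let $Y$ be a solution. An entire function obeying the bound in (R1) is a polynomial, as one sees by multiplying it by $z^2-R^2$ and using the maximum principle in $|z|\le R$. This applies to $Y'$ and to $Y''-Y'\mathcal C[\I]$. Thus
\[
Y=U\begin{pmatrix}\I&\mathcal C[\I]\\0&\I\end{pmatrix}
\]
with $U$ polynomial. Since $|\nu|=|\nu'|$, (R3) gives $\det U=1$. Suppose that a row $v$ satisfies (R1), (R2) and $v\diag(z^{-\nu},z^{\nu'})\to0$. It factorizes in the same way, so $vY^{-1}$ is a polynomial tending to zero, and $v=0$. This proves uniqueness. It also shows that \eqref{momentmap} is injective, so $\tau_k\ne0$.
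\end{proof}

\section{Multiple orthogonal polynomials with unequal degrees and Szeg\H{o}'s theorem}

\subsection{Local ordering and effective weights}

We divide the components $1,\dots,N$ into classes $A,B,\dots$. Each class has a compact interval $\Delta_A$ and a continuous function $x_A$ on it, which is $C^\infty$ with $x_A'>0$ in the interior. Let $x_A(\Delta_A)=[c_A-2\kappa_A,c_A+2\kappa_A]$, and define $\theta_A(y)\in[0,\pi]$, $\omega_A$ and $z_A$ by
\[
x_A=c_A+2\kappa_A\cos\theta_A,\qquad \omega_A:=-\theta_A'/\pi,\qquad z_A(\zeta):=c_A+\kappa_A(\zeta+\zeta^{-1}).
\]
We assume that the probability density $\omega_A$ lies in $L^p(\Delta_A)$ for some $p>1$. The Chebyshev polynomials of the class are $\Ch_{A,0}=1$ and $\Ch_{A,j}(z_A(\zeta))=\zeta^j+\zeta^{-j}$ for $j\ge1$. For $b\in A$ we write $x_b=x_A$, $\kappa_b=\kappa_A$, and so on.

We consider a sequence of multi-indices $\nu=\nu(k)$ of the form
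\[
\nu_b=d_A(k)+\delta_b\quad(b\in A),\qquad d_A(k)\to\infty,
\]
with fixed integers $\delta_b$. Put $\delta_A:=\diag(\delta_b)_{b\in A}$ and $\kappa^\nu:=\diag(\kappa_b^{\nu_b})$. On an open interval $I\subset\Delta_A\cap\Delta_B$ we write $B\succ A$ if one of the following holds:
\begin{enumerate}
\item[(a)] $\Delta_A=\Delta_B$, $x_A=x_B$ and $d_B-d_A\to+\infty$;
\item[(b)] $\limsup_{k}\max_{I'}\,d_A\omega_A/(d_B\omega_B)<1$ for every compact $I'\subset I$.
\end{enumerate}
The sequence is \emph{admissible} if finitely many points, among them all the endpoints, cut $\R$ into open \emph{cells} with this property: on every cell in $\Delta_A\cap\Delta_B$, $A\neq B$, either $B\succ A$ or $A\succ B$. On each cell $\succ$ is the total order given by the size of $d_A\omega_A$ for large $k$. We shall see in \S4 that admissibility is automatic for the multi-graded reduction.

Let $\dd\sigma=V\dd y+\dd\sigma_s$ be the Lebesgue decomposition of a finite positive semidefinite $N\times N$ matrix measure, with $\sigma_{bb}$ supported in $\Delta_b$. Let $V^\circ(y)$ be the principal submatrix of $V(y)$ on the indices $\{b:y\in\Delta_b\}$. The \emph{Szeg\H{o} condition} is
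\begin{equation}\label{sz}
\int_{\Delta_A}\log\det V^\circ(y)\,\omega_A(y)\,\dd y>-\infty\qquad\text{for all }A.
\end{equation}
We assume admissibility throughout this section, and \eqref{sz} everywhere except in Proposition \ref{nec}. By H\"older's inequality, $\log^+\|V\|$ and $\log\omega_A$ belong to $L^1(\omega_A\dd y)$. Hence so does $\log\lambda$, where $\lambda$ is the smallest eigenvalue of $V^\circ$.

On a cell in $\Delta_A$ let $A^+$ be the union of the classes $B\succ A$. Let $E_A$ consist of the rows of $\I_N$ with index in $A$, and put
\begin{equation}\label{schur}
\Sc_A:=V_{AA}-V_{AA^+}V_{A^+A^+}^{-1}V_{A^+A},\qquad R_A:=E_A-V_{AA^+}V_{A^+A^+}^{-1}E_{A^+},
\end{equation}
with $R_A=0$ off $\Delta_A$. Notice that $A^+$ may change from cell to cell. We have $\lambda\I\le\Sc_A\le V_{AA}$ and $R_AVR_A^\dagger=R_AVE_A^\dagger=\Sc_A$. If a row $U$ vanishes outside $A\cup A^+$, then
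\begin{equation}\label{schur2}
UVR_A^\dagger=U_A\Sc_A,\qquad UVU^\dagger\ge U_A\Sc_AU_A^\dagger.
\end{equation}

Let $\ell$ be the normalized arc length on the unit circle $\T$. The effective weight of the class $A$ is
\[
w_A(\ee^{\pm\ii\theta_A(y)}):=\frac{2}{\omega_A(y)}\,\ee^{\mp\ii\delta_A\theta_A(y)}\,\Sc_A(y)\,\ee^{\pm\ii\delta_A\theta_A(y)}.
\]
Both $w_A$ and $\log\det w_A$ are in $L^1(\ell)$. By the Wiener--Masani theorem \cite{WM},
\[
w_A=D_AD_A^\dagger
\]
for a matrix $D_A\in H^2$ which is outer and unique up to a constant unitary right factor. Being outer means that $\det D_A$ is outer or, equivalently, that the products of polynomial rows by $D_A$ are dense in the space of $H^2$ rows.

We write $\langle U,U'\rangle=\int U\dd\sigma\,U'^\dagger$, and $\|\cdot\|$ for the norm of $L^2(\sigma)$. For a row $F=(F_A)$ of functions on $\T$ put $F_A^\pm(y):=F_A(\ee^{\pm\ii\theta_A})\ee^{\mp\ii\delta_A\theta_A}$. The space $L^2(w)$ has the scalar product
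\[
(F,G)_w:=\sum_A\int_\T F_Aw_AG_A^\dagger\,\dd\ell=\sum_{A,\pm}\int_{\Delta_A}F_A^\pm\Sc_A(G_A^\pm)^\dagger\dd y.
\]
The closure of the polynomials in it is $\Hs:=\{F:F_AD_A\in H^2\text{ for all }A\}$. Its elements are analytic in the disc, and $F\mapsto F(0)$ is continuous. To $G\in L^2(w)$ we attach the oscillating function
\begin{equation}\label{wave}
\Psi_k[G]:=\sum_{A,\pm}\ee^{\mp\ii d_A\theta_A}\,G_A^\pm R_A\in L^2(\sigma),
\end{equation}
which is taken to be zero $\sigma_s$-almost everywhere.

Finally we introduce the times. Each class has two entire functions $t_A,\bar t_A$. Convergence and compactness of times refer to locally uniform convergence. Put
\[
T:=\diag(\ee^{t_b(x_b)}),\qquad\tilde T:=\diag(\ee^{-\bar t_b(x_b)})^\dagger,\qquad \dd\sigma_t:=T\,\dd\sigma\,\tilde T^\dagger,
\]
\[
u_A:=t_A-\bar t_A=\sum_{l\ge0}u_{A,l}\Ch_{A,l},\qquad \psi_A(\zeta):=\sum_{l\ge1}u_{A,l}\zeta^l.
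\]
For $F$ on $\T$, the product $FT$ has the blocks $F_A(\zeta)\ee^{t_A(z_A(\zeta))}$, and similarly for $F\tilde T$. For a row $f$ of polynomials we write
\[
f^\sharp(y):=\big(f_b(x_b(y))\big)_b,\qquad \check f(\zeta):=\big(\zeta^{\nu_b}f_b(z_b(\zeta))\big)_b,\qquad [f,f']:=\langle f^\sharp T,f'^\sharp\tilde T\rangle,
\]
where $f_b^\sharp=0$ off $\Delta_b$. Let $\Pol_\nu=\{f:\deg f_b<\nu_b\}$ and $\Pol_{\nu+1}=\{f:\deg f_b\le\nu_b\}$. If $f\in\Pol_{\nu+1}$ then $\check f$ is a polynomial, and $\check f(0)=0$ exactly when $f\in\Pol_\nu$.

The index $\nu$ is \emph{normal} if $[\cdot,\cdot]$ is nondegenerate on $\Pol_\nu$. There is then a unique matrix polynomial $P_\nu$ whose $a$-th row $f$ lies in $z^{\nu_a}e_a+\Pol_\nu$ and satisfies $[f,\Pol_\nu]=0$. These rows are the mixed type polynomials with type II normalization. We set
\[
Q_{\nu,ab}(z):=\int\frac{(P_\nu^\sharp\dd\sigma_t)_{ab}}{z-x_b},\qquad h_{\nu,ab}:=\int x_b^{\nu_b}(P_\nu^\sharp\dd\sigma_t)_{ab}.
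\]

\subsection{Weak limits and approximation}

\begin{pro}\label{osc}
Let $I$ be a cell on which $B\succ A$, and let $\varphi\in C_c^\infty(I)$.
\begin{enumerate}
\item For fixed $M$, the function $\varphi\,\ee^{\pm\ii d_A\theta_A}$ differs by $o(1)$, uniformly on $\Delta_B$, from a polynomial in $x_B$ of degree less than $d_B-M$.
\item $\sum_{j\ge0}\big|\int\varphi\,\ee^{\pm\ii(d_B\theta_B-d_A\theta_A+j\theta_A)}\dd y\big|\to0$.
\end{enumerate}
Moreover, for any classes and signs with $(A,\epsilon)\ne(B,\epsilon')$, and any $\eta\in L^1(\Delta_A\cap\Delta_B)$,
\begin{equation}\label{rl}
\int\eta\,\ee^{\ii(\epsilon d_A\theta_A-\epsilon'd_B\theta_B)}\dd y\to0.
\end{equation}
\end{pro}

\begin{proof}
Suppose that a real phase $\Theta$ satisfies $|\Theta'|\ge cL$ and $|\Theta''|+|\Theta'''|\le CL$ on the support of $\varphi$. Two integrations by parts give $\int\varphi\,\ee^{\ii\Theta}\dd y=O(L^{-2})$.

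The function in the first item is smooth and vanishes near the ends of $\Delta_B$, so it is the sum of its cosine series in $\theta_B$. Its $j$-th coefficient is a sum of two such integrals, with amplitude $\varphi\omega_B$ and phases $\pm d_A\theta_A+j\theta_B$ and $\pm d_A\theta_A-j\theta_B$. For $j\ge d_B-M$ and large $k$ we may take $L=j+d_A$ or $L=j-d_A$ in case (a), and $L=j$ in case (b). So the sum of the moduli of these coefficients tends to zero.

For the second item take $L=d_B-d_A+j$ in case (a) and $L=d_B+j$ in case (b).

In \eqref{rl} we may assume by density that $\eta$ is smooth with compact support in a cell. If $\epsilon\ne\epsilon'$ take $L=d_A+d_B$. Otherwise use the term $j=0$ of the second item.
\end{proof}

From $R_AVR_A^\dagger=\Sc_A$ and \eqref{rl} we get
\begin{equation}\label{iso}
\|\Psi_k[G]\|\le\sqrt{2N}\,\|G\|_w,\qquad \langle\Psi_k[F],\Psi_k[G]\rangle\to(F,G)_w.
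\end{equation}

In the next two propositions the times may depend on $k$, provided that they converge. We denote the corresponding matrices by $T_k\to T$. Both propositions apply equally to $\tilde T$, which has the same form as $T$.

\begin{pro}\label{weak}
Let $f_k\in\Pol_{\nu+1}$ with $\|f_k^\sharp T_k\|$ bounded. Along a subsequence, $\check f_k$ converges locally uniformly in the disc to some $F\in\Hs$, and
\[
\langle f_k^\sharp T_k,\Psi_k[G]\rangle\to(FT,G)_w\qquad\text{for all }G\in L^2(w).
\]
\end{pro}

\begin{proof}
The rows $\sqrt\lambda f_k^\sharp$ are bounded in $L^2(\dd y)$. Let $\Omega_A\in H^2$ be a scalar outer function with $|\Omega_A(\ee^{\pm\ii\theta_A})|^2=2\lambda/\omega_A$. Then
\[
\|\Omega_A\check f_{k,A}\|_{H^2}^2=2\int\lambda\,|f_{k,A}^\sharp|^2\dd y
\]
is bounded. Along a subsequence $\Omega_A\check f_{k,A}$ has a weak limit in $H^2$, which we write as $\Omega_AF_A$. In particular $\check f_k\to F$ locally uniformly.

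Fix a class $A$ and a sign. Along a further subsequence, $f_k^\sharp T_k\ee^{\pm\ii d_A\theta_A}$ has a weak limit $U$ in $L^2(\Delta_A,V\dd y)$. Multiplication by $\sqrt\lambda$ maps this space boundedly into $L^2(\dd y)$, so $\sqrt\lambda\,U$ is the weak limit of $\sqrt\lambda f_k^\sharp T\ee^{\pm\ii d_A\theta_A}$. Since $f_{k,A}^\sharp\ee^{\pm\ii d_A\theta_A}=(\check f_k)_A^\pm$, we find $U_A=(FT)_A^\pm$.

Next let $A\succ B$ on a cell $I$, and let $b\in B$. The Taylor coefficients of $\Omega_B\check f_{k,b}$ are uniformly bounded. By the second item of Proposition \ref{osc}, with $A$ and $B$ interchanged, the functions
\[
(\Omega_B\check f_{k,b})(\ee^{\pm\ii\theta_B})\,\ee^{\pm\ii(d_A\theta_A-d_B\theta_B)}
\]
tend to zero as distributions on $I$. They are bounded in $L^2_{\rm loc}(I)$, so they tend to zero weakly there. They equal $\sqrt\lambda f_{k,b}^\sharp\ee^{\pm\ii d_A\theta_A}$ times a factor of modulus $(2/\omega_B)^{1/2}$ that does not depend on $k$. Hence $U_B=0$ on $I$.

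Thus \eqref{schur2} applies to $U$. Its inequality, used for both signs, gives $F\in L^2(w)$. Now $F_AD_A=(\Omega_AF_A)D_A/\Omega_A$ is the quotient of an $H^1$ function by an outer function, and its boundary values are in $L^2$. By Smirnov's theorem \cite{Dur} it belongs to $H^2$, so $F\in\Hs$. Finally, by the identity in \eqref{schur2}, the term $(A,\pm)$ of $\langle f_k^\sharp T_k,\Psi_k[G]\rangle$ tends to
\[
\int UVR_A^\dagger(G_A^\pm)^\dagger\dd y=\int(FT)_A^\pm\,\Sc_A\,(G_A^\pm)^\dagger\dd y.\qedhere
\]
\end{proof}

\begin{pro}\label{approx}
For every $F\in\Hs$ there are $f_k\in\Pol_{\nu+1}$, for large $k$, such that $\check f_k(0)=F(0)$ and $\|f_k^\sharp T_k-\Psi_k[FT]\|\to0$.
\end{pro}

\begin{proof}
By a diagonal argument it is enough to make the upper limit at most $C\varepsilon$ for each $\varepsilon>0$. Let $s=\tr\sigma_s$, and let $s_A$ be the sum of the images of $s|_{\Delta_A}$ under the two maps $y\mapsto\ee^{\pm\ii\theta_A(y)}$. This is a singular measure on $\T$.

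First we find a polynomial row $G$ with
\begin{equation}\label{G}
G(0)=F(0),\qquad\|G-F\|_w<\varepsilon,\qquad\|G_A\|_{L^2(s_A)}<\varepsilon.
\end{equation}
Start from a polynomial with the first two properties. Choose a closed set $Z\subset\T$ with $\ell(Z)=0$ and $\int_{\T\setminus Z}|G_A|^2\dd s_A<\varepsilon^2$. By Fatou's theorem \cite{Hof} there is a function $\chi$ in the disc algebra with $\chi=1$ on $Z$ and $|\chi|<1$ on the rest of the closed disc. The functions $(1-\chi^j)/(1-\chi(0)^j)$ equal $1$ at the origin. On $\T$ they converge boundedly to the indicator function of $\T\setminus Z$. Take $j$ large, approximate this function uniformly by a polynomial equal to $1$ at the origin, and multiply $G_A$ by that polynomial. This gives \eqref{G}.

The row $(GT)_A^\pm(R_A-E_A)$ has its entries in $A^+$. It lies in $L^2(V\dd y)$, because
\[
(R_A-E_A)V(R_A-E_A)^\dagger=V_{AA}-\Sc_A\le V_{AA}.
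\]
On each cell, smooth compactly supported rows with entries in $A^+$ are dense among all rows with entries in $A^+$ in $L^2(V\dd y+\I\,\dd s)$. Since $s$ is singular, we can therefore choose rows $\varphi_A^\pm$, smooth and compactly supported in the union of the cells of $\Delta_A$ and with entries in $A^+$, such that
\[
\|\varphi_A^\pm T-(GT)_A^\pm(R_A-E_A)\|_{L^2(V\dd y)}<\varepsilon,\qquad\|\varphi_A^\pm\|_{L^2(s)}<\varepsilon.
\]
The functions
\[
\Xi_k:=\sum_{A,\pm}\ee^{\mp\ii d_A\theta_A}\big(G_A^\pm E_A+\varphi_A^\pm\big)
\]
are uniformly bounded, and by \eqref{iso} and \eqref{G} they satisfy $\|\Xi_kT-\Psi_k[FT]\|\le C\varepsilon$.

Write $G_b=\sum_jG_{b,j}\zeta^j$. The terms $G_A^\pm E_A$ contribute $\sum_jG_{b,j}\Ch_{b,\nu_b-j}(x_b)$ to the entry $b$ of $\Xi_k$. By the first item of Proposition \ref{osc}, the other terms contribute a polynomial in $x_b$ of degree less than $\nu_b$, up to an error that is uniformly $o(1)$ on $\Delta_b$. Dropping this error we obtain $f_k\in\Pol_{\nu+1}$ with $\check f_k(0)=G(0)$ and $\|f_k^\sharp T_k-\Xi_kT\|\to0$.
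\end{proof}

\subsection{Normality and strong asymptotics}

We define the block diagonal matrices
\[
\Phi(\zeta):=\bigoplus_A\ee^{-\psi_A(\zeta)}D_A(0)D_A(\zeta)^{-1},\qquad
\tilde\Phi(\zeta):=\bigoplus_A\ee^{u_{A,0}+\psi_A(\zeta)}D_A(0)D_A(\zeta^*)^\dagger.
\]

\begin{theorem}\label{main}
Let $\nu(k)$ be admissible, let $\sigma$ satisfy \eqref{sz}, and let $\mathcal K$ be a compact set of times. There is $k_0$ such that $\nu(k)$ is normal for all $k\ge k_0$ and all times in $\mathcal K$. Uniformly on $\mathcal K$, and locally uniformly in $|\zeta|<1$,
\begin{align}
\kappa_a^{-\nu_a}\zeta^{\nu_b}P_{\nu,ab}(z_b(\zeta))&\to\Phi_{ab}(\zeta),\label{asP}\\
\kappa_a^{-\nu_a}\kappa_b(\zeta^{-1}-\zeta)\zeta^{-\nu_b}Q_{\nu,ab}(z_b(\zeta))&\to\tilde\Phi_{ab}(\zeta),\label{asQ}\\
\kappa^{-\nu}h_\nu\kappa^{-\nu}&\to\bigoplus_A\ee^{u_{A,0}}D_A(0)D_A(0)^\dagger.\label{ash}
\end{align}
On the support we have, row by row,
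\begin{equation}\label{asL2}
\|\kappa^{-\nu}P_\nu^\sharp T-\Psi_k[\Phi T]\|\to0.
\end{equation}
\end{theorem}

\begin{proof}
The limits depend continuously on the times. By compactness it suffices to let the times depend on $k$ and converge, and to prove each assertion along a subsequence of an arbitrary subsequence. Below, $T$, $\tilde T$, $\psi_A$ and $\Phi$ refer to the limiting times.

On $\T$ we have $u_A(z_A(\zeta))=u_{A,0}+\psi_A(\zeta)+\hat\psi_A(\zeta)^*$, where $\hat\psi_A(\zeta):=\psi_A(\zeta^*)^*$. Hence, for $F,G\in\Hs$,
\[
[F,G]_\infty:=(FT,G\tilde T)_w=\sum_A\ee^{u_{A,0}}\int_\T\big(\ee^{\psi_A}F_AD_A\big)\big(\ee^{\hat\psi_A}G_AD_A\big)^\dagger\dd\ell.
\]
When $G$ runs over $\Hs_0:=\{G\in\Hs:G(0)=0\}$, the row $\ee^{\hat\psi_A}G_AD_A$ runs over $\zeta H^2$. So $[F,\Hs_0]_\infty=0$ exactly when every $\ee^{\psi_A}F_AD_A$ is constant. That is,
\begin{equation}\label{limitproblem}
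[F,\Hs_0]_\infty=0\iff F=F(0)\Phi.
\end{equation}

\emph{Step 1: stability.} We claim that for some $c>0$ and all large $k$
\begin{equation}\label{infsup}
\sup\big\{|[f,f']|:f'\in\Pol_\nu,\ \|f'^\sharp\tilde T_k\|\le1\big\}\ge c\,\|f^\sharp T_k\|,\qquad f\in\Pol_\nu.
\end{equation}
Since $\lambda>0$ almost everywhere, the right side vanishes only for $f=0$. So \eqref{infsup} implies normality.

If \eqref{infsup} fails, then along a subsequence there are $f_k\in\Pol_\nu$ with $\|f_k^\sharp T_k\|=1$ for which the supremum tends to zero. Let $F\in\Hs_0$ be the limit given by Proposition \ref{weak}. For $G\in\Hs_0$, Proposition \ref{approx} gives $f_k'\in\Pol_\nu$ with $\|f_k'^\sharp\tilde T_k-\Psi_k[G\tilde T]\|\to0$. Therefore $[F,G]_\infty=\lim[f_k,f_k']=0$, and \eqref{limitproblem} forces $F=0$.

The $b$-th diagonal entry of $T_k\tilde T_k^{-1}$ is $v_{k,b}(x_b)$, where the functions $v_{k,b}$ are entire and locally uniformly bounded. Expand $f_{k,b}v_{k,b}$ in the polynomials $\Ch_{b,j}$. The coefficient of $\Ch_{b,\nu_b+l}$ is the mean value over $|\zeta|=1/2$ of
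\[
\zeta^l\,\check f_{k,b}(\zeta)\,v_{k,b}(z_b(\zeta)).
\]
As $\check f_k\to0$ on that circle, this coefficient is $2^{-l}o(1)$, uniformly in $l\ge0$. Truncating the expansion gives $f_k'\in\Pol_\nu$ such that $f_k^\sharp T_k-f_k'^\sharp\tilde T_k\to0$ uniformly, and hence in $L^2(\sigma)$. Then $\|f_k'^\sharp\tilde T_k\|\to1$ and $[f_k,f_k']\to1$, a contradiction.

\emph{Step 2: the polynomials.} Let $f_k$ be the $a$-th row of $\kappa^{-\nu}P_\nu$, and let $F$ be the $a$-th row of $\Phi$. Let $f_k^\circ$ be the sequence that Proposition \ref{approx} gives for $F$. Since $\check f_k(0)=e_a=F(0)$, we have $f_k-f_k^\circ\in\Pol_\nu$. By \eqref{infsup} there are $f_k'\in\Pol_\nu$ with $\|f_k'^\sharp\tilde T_k\|\le1$ and
\[
c\,\|(f_k-f_k^\circ)^\sharp T_k\|\le|[f_k-f_k^\circ,f_k']|=|[f_k^\circ,f_k']|.
\]
Apply Proposition \ref{weak} to $f_k'$ and $\tilde T_k$, and call the limit $G\in\Hs_0$. The right side tends to $|[F,G]_\infty|$, which is zero by \eqref{limitproblem}. This proves \eqref{asL2}.

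Now apply Proposition \ref{weak} to $f_k$, and call the limit $F'$. By \eqref{asL2} and \eqref{iso}, $(F'T,G)_w=(FT,G)_w$ for all $G\in L^2(w)$. So $F'=F$, which is \eqref{asP}.

\emph{Step 3: the Cauchy transforms.} The expansion of the Poisson kernel reads
\[
\frac{\kappa_b(\zeta^{-1}-\zeta)}{z_b(\zeta)-x_b}=\sum_{j\ge0}\zeta^j\Ch_{b,j}(x_b).
\]
By orthogonality, the left side of \eqref{asQ} equals $\sum_{l\ge0}\zeta^l\,[f_k,\Ch_{b,\nu_b+l}e_b]$. These coefficients are bounded uniformly in $k$ and $l$, so it is enough to find the limit of each one. By \eqref{asL2} we may replace $f_k^\sharp T_k$ by $\Psi_k[FT]$.

Let $A$ be the class of $a$, and recall that $\Ch_{b,\nu_b+l}(x_b)=2\cos(\nu_b+l)\theta_b$. By \eqref{rl} the limit is zero if $b\notin A$. If $b\in A$, only the two nonoscillating terms survive. Since $R_AVE_A^\dagger=\Sc_A$, the limit is the entry $(a,b)$ of
\[
\int_\T\Phi_A\,\ee^{u_A(z_A)}w_A\,\zeta^l\,\dd\ell=\int_\T\ee^{u_{A,0}+\psi_A(1/\zeta)}D_A(0)D_A(\zeta)^\dagger\zeta^l\,\dd\ell.
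\]
This is the $l$-th Taylor coefficient of $\tilde\Phi_A$. We have proved \eqref{asQ}, and \eqref{ash} is its value at $\zeta=0$.
\end{proof}

For a single class, with $\delta=0$ and zero times, this is the matrix Szeg\H{o} theorem \cite{AN}.

We turn to the converse. At zero times, $vh_\nu v^\dagger$ is the minimum of $\|f^\sharp\|^2$ over $f\in v\diag(z^{\nu_b})+\Pol_\nu$. We use this as the definition of $h_\nu$ when $\nu$ is not normal.

\begin{pro}\label{nec}
Suppose that all the ratios $\omega_A/\omega_B$ are bounded in the interior of $\Delta_A\cap\Delta_B$. If \eqref{sz} fails, then $\det(\kappa^{-\nu}h_\nu\kappa^{-\nu})\to0$ at zero times.
\end{pro}

\begin{proof}
Add $\varepsilon\diag(1_{\Delta_b})\dd y$ to $\sigma$, with $0<\varepsilon\le1$. This can only increase $h_\nu$, and the new measure satisfies \eqref{sz}. If $\Sc_A^\varepsilon$ are its Schur complements, \eqref{ash} gives
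\[
\limsup_k\log\det(\kappa^{-\nu}h_\nu\kappa^{-\nu})\le\sum_A\int\log\det(2\Sc_A^\varepsilon/\omega_A)\,\omega_A\,\dd y.
\]
We have $\log^+\det\Sc_A^\varepsilon\le N\log(1+\|V\|)$. At each point, the product of the $\det\Sc_A^\varepsilon$ over the classes present there is $\det(V^\circ+\varepsilon\I)$. Hence, on each $\Delta_B$,
\[
\sum_A\omega_A\log^-\det\Sc_A^\varepsilon\ge c\,\omega_B\log^-\det(V^\circ+\varepsilon\I).
\]
By monotone convergence, for some $B$ the integral of the right side tends to $+\infty$ as $\varepsilon\to0$.
\end{proof}

\section{Multi-graded Hankel reduction: asymptotics, evolution and Riemann--Hilbert problems}

We take $\bar m=\bar n$ and consider the multi-graded Hankel matrices
\begin{equation}\label{positive}
(g_{ij})_{ab}=\int y^{i/n_a+j/n_b}\,\dd\sigma_{ab}(y),
\end{equation}
where $\sigma$ is positive semidefinite and $\sigma_{aa}$ is supported in $\Delta_a=[\xi_a,\eta_a]\subset[0,\infty)$. Positivity forces this form in the setting of \cite{AFM}.

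\begin{pro}
Let $\bar m=\bar n$, and let $g$ be given by \eqref{rho} with weights of compact support in $[0,\infty)$. If $g$ is positive semidefinite, it has the form \eqref{positive}.
\end{pro}

\begin{proof}
A measure of compact support is determined by its moments, so the matrix $\mu$ in \eqref{mu} is Hermitian. By construction $\dd\mu_{(a,\alpha),K}=y^{\alpha/n_a}\dd\mu_{(a,0),K}$, and by symmetry the same holds for the columns. This gives \eqref{positive} with $\sigma_{ab}=\mu_{(a,0),(b,0)}$. Polynomials in $y^{1/n_a}$ are dense among the continuous functions, so $g\ge0$ implies $\sigma\ge0$.
\end{proof}

Put $x_a=y^{1/n_a}$, so that $\kappa_a=(\eta_a^{1/n_a}-\xi_a^{1/n_a})/4$. Let $a$ and $b$ be in the same class when $n_a=n_b$ and $\Delta_a=\Delta_b$. As in \S3, the times $t_a,\bar t_a$ depend only on the class of $a$. This is no restriction if the $n_a$ are distinct. In \eqref{schur} we take for $A^+$ the set of those $b$ with $y\in\Delta_b$ and $\omega_b(y)>\omega_A(y)$, and we put $\delta=0$.

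\begin{theorem}\label{graded}
Let $g$ be given by \eqref{positive}, and assume \eqref{sz}.
\begin{enumerate}
\item For every compact set $\mathcal K$ of complex times there is $k_0$ such that $\tau_k(t)\ne0$ for $k\ge k_0$ and $t\in\mathcal K$. The Riemann--Hilbert problem for $g(t)$ then has a unique solution.
\item Uniformly on $\mathcal K$, and locally uniformly in $|\zeta|<1$,
\[
\kappa_a^{-k}\zeta^kp_{k,ab}(z_b(\zeta))\to\Phi_{ab}(\zeta),\qquad\kappa^{-k}h_k\kappa^{-k}\to\tilde\Phi(0).
\]
Formulas \eqref{asQ} and \eqref{asL2} hold as well, with $\nu=(k,\dots,k)$.
\end{enumerate}
If all the $\Delta_a$ equal one interval $[\xi,\eta]$ with $\xi>0$, then \eqref{sz} reads
\[
\int_\xi^\eta\frac{\log\det V(y)}{\sqrt{(y-\xi)(\eta-y)}}\,\dd y>-\infty.
\]
In that case it is also necessary for $\kappa^{-k}h_k\kappa^{-k}$ to have an invertible limit at $t=0$.
\end{theorem}

\begin{proof}
The matrix $g(t)$ is given by \eqref{positive} with $\sigma_t$ in place of $\sigma$. So $\nu=(k,\dots,k)$ is normal exactly when $\tau_k(t)\ne0$, and then $P_\nu=p_k$ and $h_\nu=h_k$. Direct computation gives
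\begin{equation}\label{omega}
(\pi y\,\omega_a(y))^{-2}=n_a^2\big(1-(\xi_a/y)^{1/n_a}\big)\big((\eta_a/y)^{1/n_a}-1\big).
\end{equation}
Thus $\omega_a\in L^p$ for $p>1$ close to $1$, also when $\xi_a=0$. The right sides of \eqref{omega} for $a$ and for $b$ are polynomials in $y^{-1/(n_an_b)}$. The constant term determines $n_a$, and the positive zeros then determine $\Delta_a$. Hence the densities of different classes agree at only finitely many points, and the sequence is admissible by (b). Now apply Theorem \ref{main} and Proposition \ref{rh}.

For a common interval with $\xi>0$, every $\omega_a$ is comparable with $((y-\xi)(\eta-y))^{-1/2}$, and Proposition \ref{nec} applies.
\end{proof}

The Hermitian flows $\bar t_{ja}=-t_{ja}^*$ need not be constant on the classes. They replace $\sigma$ by $T\sigma T^\dagger$, which again satisfies \eqref{sz}, so the theorem applies to the evolved measure.

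The change of order along the interval is visible in the simplest example. Take $\bar n=(1,2)$ and
\[
\dd\sigma=\begin{pmatrix}1&\gamma\\\gamma&1\end{pmatrix}\dd y\quad\text{on }[0,1],\qquad-1<\gamma<1.
\]
By \eqref{omega}, $\omega_2>\omega_1$ on $(0,1/9)$ and $\omega_1>\omega_2$ on $(1/9,1)$. So $(\Sc_1,\Sc_2)$ equals $(1-\gamma^2,1)$ on the first cell and $(1,1-\gamma^2)$ on the second. The weight is constant, but for $\gamma\neq0$ the effective weights jump at $y=1/9$. Integrating their logarithms we obtain
\[
\frac{h_{k,11}(\gamma)}{h_{k,11}(0)}\to(1-\gamma^2)^{\frac2\pi\arcsin\frac13},\qquad
\frac{h_{k,22}(\gamma)}{h_{k,22}(0)}\to(1-\gamma^2)^{\frac2\pi\arccos\frac1{\sqrt3}}.
\]

In the next two subsections we keep the hypotheses of Theorem \ref{graded}. We write $\Phi_k(\zeta)$ for the matrix with entries $\kappa_a^{-k}\zeta^kp_{k,ab}(z_b(\zeta))$, so that $\Phi_k(0)=\I_N$ and $\Phi_k\to\Phi$. We write $\Pol_k$ for the space of rows of degree less than $k$.

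\subsection{Evolution}

Let $N_A$ be the size of the class $A$. For $l\ge1$, the $l$-th Taylor coefficient of $\log\det D_A$ is the real number
\[
\gamma_{A,l}:=\int_{\Delta_A}\log\det(\Sc_A/\omega_A)\cos(l\theta_A)\,\omega_A\,\dd y.
\]

\begin{pro}
For polynomial times with complex coefficients,
\[
\frac{\tau_k(t)}{\tau_k(0)}=(1+o(1))\exp\sum_A\Big[N_A\Big(k\,u_{A,0}+\sum_{l\ge1}u_{A,2l}+\frac12\sum_{l\ge1}l\,u_{A,l}^2\Big)+\sum_{l\ge1}l\,\gamma_{A,l}u_{A,l}\Big].
\]
\end{pro}

\begin{proof}
We work on the segment of times from $0$ to $t$. By Theorem \ref{graded}, $\tau_k$ has no zeros there for large $k$, and all the limits below are uniform. Let $\pi_k$ be the projection onto $\Pol_k$ along $\{f:[f,\Pol_k]=0\}$. Let $\partial_{A,l}$ be the derivative with respect to $t_A$ in the direction $\Ch_{A,l}$. By Jacobi's formula, $\partial_{A,l}\log\tau_k$ is the trace of the map
\[
f\mapsto\pi_k\big(f\,\Ch_{A,l}E_A^\dagger E_A\big)\qquad\text{on }\Pol_k.
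\]
For $l=0$ this trace is $N_Ak$.

Let $l\ge1$ and $k>2l$. We use as a basis the rows of the matrices $\Ch_j:=\diag(\Ch_{b,j})$, $j<k$. For $j,l\geq1$ and $j\neq l$ we have $\Ch_j\Ch_l=\Ch_{j+l}+\Ch_{|j-l|}$, while $\Ch_l^2=\Ch_{2l}+2\,\I_N$. So the indices $j<k-l$ contribute $N_A$ to the trace if $l$ is even, through $j=l/2$, and nothing if $l$ is odd. An index $j=k-s$ with $1\le s\le l$ contributes the trace of the block $A$ of $X_s$, where $X_s$ is the coefficient of $\Ch_{k-s}$ in $\pi_k\Ch_{k+l-s}$.

Put $q=l-s$. By normality there are constant matrices $B_r$ with
\[
\Ch_{k+q}-\pi_k\Ch_{k+q}=\sum_{r=0}^qB_r\kappa^{-k-r}p_{k+r}.
\]
Evaluate the column $b$ at $z_b(\zeta)$ and multiply by $\zeta^k$. This shows that
\[
\sum_{r=0}^qB_r\zeta^{-r}\Phi_{k+r}(\zeta)=\zeta^{-q}\I_N+O(\zeta),
\]
and that the coefficient of $\zeta^s$ in this expression is $-X_s$. The equations for the $B_r$ are unitriangular. If $\{\cdot\}_r$ denotes the $r$-th Taylor coefficient, it follows that
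\[
\sum_rB_r\zeta^{-r}\to\sum_{r=0}^q\{\Phi^{-1}\}_r\zeta^{r-q},\qquad X_s\to-\sum_{r=0}^{l-s}\{\Phi^{-1}\}_r\{\Phi\}_{l-r}.
\]
The sum of these limits over $s$ is
\[
-\sum_{r=0}^{l-1}(l-r)\{\Phi^{-1}\}_r\{\Phi\}_{l-r}=-\{\zeta\Phi^{-1}\Phi'\}_l.
\]
Its block $A$ has the trace $-l\{\log\det\Phi_A\}_l=l(N_Au_{A,l}+\gamma_{A,l})$. Therefore
\[
\partial_{A,l}\log\tau_k\to N_A\frac{1+(-1)^l}2+l(N_Au_{A,l}+\gamma_{A,l}).
\]
Since $g$ is Hermitian, $\tau_k(t,\bar t)^*=\tau_k(-\bar t^{\,*},-t^*)$, where the conjugation acts on the coefficients. So the derivatives with respect to $\bar t_A$ have the opposite limits, and for $l=0$ the derivative is $-N_Ak$. Integration along the segment gives the formula.
\end{proof}

\subsection{Recursion relations}

Let $n=\max_an_a$. Multiplying $f$ by $\diag(z^{n_a})$ multiplies $f^\sharp$ by $y$, and this operation is symmetric for $[\cdot,\cdot]$. Hence, whenever $\tau_{k-n},\dots,\tau_{k+n}$ are nonzero,
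\[
p_k(z)\diag(z^{n_a})=\sum_{j=-n}^n\Lax_{k,k+j}\,p_{k+j}(z).
\]
Here $\Lax$ is the banded Lax operator of \cite{AFM}. Its components decouple at infinity, with a limit that does not depend on the times.

\begin{pro}
The matrix $\kappa^{-k}\Lax_{k,k+j}\kappa^{k+j}$ converges to the coefficient of $\zeta^{-j}$ in $\diag(z_a(\zeta)^{n_a})$.
\end{pro}

\begin{proof}
The recursion can be written as
\[
\Phi_k(\zeta)\diag(z_a(\zeta)^{n_a})=\sum_{j=-n}^n\kappa^{-k}\Lax_{k,k+j}\kappa^{k+j}\,\zeta^{-j}\Phi_{k+j}(\zeta).
\]
Compare successively the coefficients of $\zeta^{-n},\dots,\zeta^n$. Since $\Phi_{k+j}(0)=\I_N$, the matrices in the statement have limits $L_j$. These satisfy $\Phi\diag(z_a^{n_a})=(\sum_jL_j\zeta^{-j})\Phi$. The diagonal matrix is scalar on each class, so it commutes with $\Phi$.
\end{proof}

\subsection{Riemann--Hilbert problems}

For \eqref{positive}, the jump in (R2) at time $t$ is $\dd\mu_{JK}=y^{\alpha/n_a+\beta/n_b}(\dd\sigma_t)_{ab}$. Let $J=(a,\alpha_a)$, and let $z\notin\Delta_b\cup\{0\}$. Inverting \eqref{pY}, and decomposing $x_b^\beta/(x_b^{n_b}-z)$ into partial fractions, we get
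\[
Y'_{J,(b,\beta)}(z)=\frac1{n_b}\sum_{x^{n_b}=z}x^{-\beta}p_{k,ab}(x),\qquad
Y''_{J,(b,\beta)}(z)=-\frac1{2\pi\ii\,n_bz}\sum_{x^{n_b}=z}x^{\beta+1}Q_{\nu,ab}(x),
\]
with $\nu=(k,\dots,k)$. None of these roots lies in $x_b(\Delta_b)$. So Theorem \ref{graded} applies to every term in the rows of $Y$ that carry $p_k$.

For ordinary mixed type orthogonality, where $x_b(y)=y$, we obtain the whole solution along every sequence of multi-indices.

\begin{pro}
Let $x_b(y)=y$ on arbitrary compact intervals $\Delta_b$, and let $\sigma$ satisfy \eqref{sz}. Every sequence of multi-indices with $\min_b\nu_b\to\infty$ has a subsequence that is admissible for a suitable division into classes. Along it, for large $k$, the problem {\rm(R1)--(R3)} of size $2N$ with $\mu=\sigma_t$ and $\nu'=\nu$ has the solution
\[
Y=\begin{pmatrix}P_\nu&-(2\pi\ii)^{-1}Q_\nu\\-2\pi\ii\,h_{\nu-1}^{-1}P_{\nu-1}&h_{\nu-1}^{-1}Q_{\nu-1}\end{pmatrix},\qquad\nu-1:=(\nu_b-1)_b,
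\]
and the asymptotics of all four blocks follow from \eqref{asP}--\eqref{ash}.
\end{pro}

\begin{proof}
Pass to a subsequence along which every ratio $\nu_a/\nu_b$ converges in $[0,\infty]$, and every difference $\nu_a-\nu_b$ is constant or tends to $\pm\infty$. Put $a$ and $b$ in the same class if $\Delta_a=\Delta_b$ and $\nu_a-\nu_b$ is constant. Different classes with the same interval are ordered by (a). If $\Delta_A\ne\Delta_B$, then $\omega_A^{-2}$ and $\omega_B^{-2}$ are quadratic polynomials that are not proportional. So $\omega_A/\omega_B$ takes each value at most twice, and (b) orders the two classes away from finitely many points.

Thus Theorem \ref{main} applies to $\nu$ and to $\nu-1$, and $h_{\nu-1}$ is invertible for large $k$ by \eqref{ash}. The displayed matrix satisfies (R1) and (R2). It satisfies (R3) because $Q_{\nu,ab}(z)=h_{\nu,ab}z^{-\nu_b-1}+O(z^{-\nu_b-2})$.
\end{proof}

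This also covers multi-graded Hankel matrices with $\bar m=\bar n$ whose matrix $\mu$ in \eqref{mu} is itself a positive measure satisfying \eqref{sz}. One applies the proposition to $\sigma=\mu$ at zero times, with the multi-indices of \S2, and recovers $p_k$ from \eqref{pY}.

We close with a comparison. The rank one condition of \cite{AFM}, imposed on \eqref{positive}, gives $\operatorname{rank}V\le1$. Proposition \ref{rh} includes such weights. For $N\ge2$ and a common interval in $(0,\infty)$, however, Proposition \ref{nec} shows that $\kappa^{-k}h_k\kappa^{-k}$ then has no invertible limit, so asymptotics of the present form cannot hold for them. We have not determined whether \eqref{sz} is necessary near an endpoint at which the densities $\omega_A$ are not comparable.

\end{document}
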